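\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\1{\mathds 1}
\newcommand\eps{\varepsilon}
\newcommand\wto{\rightharpoonup}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\sS{\mathscr S}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\loc{{\rm loc}}
\newcommand\fr{{\rm fr}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{Tr}

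\title[Hartree and Vlasov with Coulomb forces at positive density]{The Hartree and Vlasov equations at positive density: Coulomb forces, the Fermi sea and general homogeneous states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semi-classical limit from the Hartree equation to the Vlasov equation for large local perturbations of a homogeneous gas in infinite volume. We treat all dimensions, all radial non-increasing equilibria with finite energy density, including the Fermi sea, and all defocusing potentials whose Laplacian is a finite measure, including the Coulomb potential. For the three-dimensional Coulomb gas and rough data with integrable velocity tails, the limit is unique and the convergence holds for all times. It is strong when the initial energies converge. We also treat homogeneous states with no symmetry, monotonicity or regularity, and Schwartz potentials of any sign.
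\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the mean-field dynamics of a gas which fills $\R^d$ with a density $\rho_0$. A quantum gas is represented by an operator $0\le\gamma\le1$ on $L^2(\R^d)$, which solves the Hartree equation
\begin{equation}\label{eq:H}
i\hbar\,\partial_t\gamma=[-\hbar^2\Delta+V,\gamma],\qquad V=w*(\rho_\gamma-\rho_0).
\end{equation}
A classical gas is represented by a function $0\le f\le 1$ on the phase space, which solves the Vlasov equation
\begin{equation}\label{eq:V}
\partial_tf+2v\cdot\nabla_xf-\nabla V\cdot\nabla_vf=0,\qquad V=w*(\rho_f-\rho_0).
\end{equation}
Here $w$ is the pair potential, $\rho_\gamma(x)=(2\pi\hbar)^d\gamma(x,x)$ and $\rho_f=\int f\,dv$. Every profile $g$ with $\int g=\rho_0$ gives a stationary state, $g(-i\hbar\nabla)$ or $g(v)$, of infinite mass. We consider perturbations of this state which are local but not small.

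Lewin and Sabin \cite[Thm.~2.22]{LS20} proved that solutions of \eqref{eq:H} with bounded relative entropy converge weakly to a solution of \eqref{eq:V} as $\hbar\to0$. They assume that $d\le3$, that $w\in W^{2,1}\cap W^{2,\infty}$ is defocusing, and that $g$ is a Fermi--Dirac, Bose--Einstein or Maxwell distribution at positive temperature. They leave open the Fermi sea $g=\1(|v|^2<\mu)$, more general reference states, singular potentials such as the Coulomb one, and stronger notions of convergence.

We address these four questions. We prove the limit in the energy space in any dimension, for any radial non-increasing $g$ with finite energy density, and for potentials as singular and as long-ranged as the Coulomb potential. In general the limit is taken along subsequences. It is unique for mildly regular potentials, and also for the Coulomb potential when $d\le3$ and the datum lies below an integrable function of $|v|$. In particular, \emph{the Hartree dynamics of the three-dimensional electron gas, at zero or positive temperature, converges to the Vlasov--Poisson dynamics for all times, with no smallness or smoothness of the data}. A further theorem dispenses with the entropy. It allows any measurable $g$ with polynomial decay and, for Schwartz potentials, any sign of the interaction.

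Section~\ref{sec:main} contains the statements and a comparison with earlier work. In Section~\ref{sec:limit} we prove a compactness result which needs only two a priori bounds. Sections~\ref{sec:BL} and~\ref{sec:energy} provide these bounds in the energy space, and Section~\ref{sec:general} provides them for general reference states. Uniqueness for \eqref{eq:V} is obtained in Sections~\ref{sec:unique} and~\ref{sec:high}. The proofs are assembled in Section~\ref{sec:end}, where we also construct initial data.

\section{Main results}\label{sec:main}

\subsection{States, interactions and solutions}

Throughout, $0\le\hbar\le1$. For $\hbar>0$ we set $p=-i\hbar\nabla$, $\tau=(2\pi\hbar)^d\tr$ and $\|A\|_q^q=\tau(|A|^q)$, and $\|A\|$ is the operator norm. Thus $\|u(x)b(p)\|_2=\|u\|_{L^2}\|b\|_{L^2}$. For $A,B\ge0$, $\tau(AB)$ means $\|A^{1/2}B^{1/2}\|_2^2\in[0,\infty]$. The density and current of $A$ are defined by $\int\varphi\rho_A=\tau(\varphi A)$ and $j_A=\rho_{pA+Ap}$. The Wigner transform $W_A$ is defined by
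$$F_A(x,y):=(2\pi\hbar)^dA\Big(x+\frac{\hbar y}2,x-\frac{\hbar y}2\Big)=\int W_A(x,v)e^{iv\cdot y}\,dv,$$
and $\|W_A\|_{L^2}=\|A\|_2$. These conventions differ from those of \cite{LS20} by a factor $(2\pi)^d$, which can be absorbed in $w$.

The value $\hbar=0$ stands for the classical model. Operators are then functions of $(x,v)$, with $p=v$, $\tau=\iint dx\,dv$ and $W_f=f$, and $\frac i\hbar[A,B]$ means $\nabla_vA\cdot\nabla_xB-\nabla_xA\cdot\nabla_vB$. A \emph{state} is any $0\le\gamma\le1$. We write $\gamma_n\wto\gamma$ when the Wigner transforms converge in $\sS'(\R^{2d})$.

\begin{definition}[Interaction potentials]
We always assume that $w$ is real and even and that $\nu:=-\Delta w$ is a finite signed measure, of total variation $\|\nu\|$. We call $w$ \emph{defocusing} if $\hat\nu(\xi):=\int e^{-i\xi\cdot x}d\nu\ge0$. The \emph{field} of a state with $\sigma:=\rho_\gamma-\rho_0\in L^1+L^\infty$ is the gradient field $E=-\nabla V\in L^2$ with $\Div E=\nu*\sigma$. It is unique if it exists.
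\end{definition}

This covers the Coulomb potential ($\nu=\delta$), the Yukawa potential and all even $w\in W^{2,1}$. For a defocusing $w$ the potential energy is the quadratic form
\begin{equation}\label{eq:D}
\cD(\sigma)=\sup_{\psi\in\sS}\Big\{\int\psi\;\nu*\sigma-\frac12(\psi,\psi)_\nu\Big\},\qquad(\psi,\psi')_\nu=\int\nabla\psi\cdot\nu*\nabla\psi'.
\end{equation}
When the (unitary) Fourier transform $\hat\sigma$ is in $L^2_\loc$, this is $\frac12\int\hat\nu|\hat\sigma|^2|\xi|^{-2}d\xi$, the usual $\frac12\iint w(x-y)\sigma(x)\sigma(y)$. Since $(\psi,\psi)_\nu\le\|\nu\|\|\nabla\psi\|_{L^2}^2$, the field exists when $\cD(\sigma)<\infty$, and
\begin{equation}\label{eq:ED}
\|E\|_{L^2}^2\le2\|\nu\|\,\cD(\sigma).
\end{equation}

In terms of $F=F_\gamma$, both \eqref{eq:H} and \eqref{eq:V} read
\begin{equation}\label{eq:F}
\partial_tF=2i\nabla_x\cdot\nabla_yF+iy\cdot E^{[\hbar]}F,\qquad E^{[\hbar]}(x,y)=\int_{-1/2}^{1/2}E(x+s\hbar y)\,ds.
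\end{equation}

\begin{definition}[Solutions]
Let $G\ge0$ be bounded, radial and non-increasing, with $\int\jb v^2G<\infty$. We denote by $\cX(G,M)$ the set of states such that
$$\gamma\le G(p)+\omega\quad\text{for some }\omega\ge0\text{ with }\tau(\jb p\,\omega\,\jb p)\le M.$$
A \emph{solution} is a weakly continuous family of states which satisfies \eqref{eq:F} in distributions, $E(t)$ being the field of $\gamma(t)$, and such that for every $T$ there are $G,M$ with
\begin{equation}\label{eq:bounds}
\gamma(t)\in\cX(G,M),\qquad\|E(t)\|_{L^2}\le M\qquad(|t|\le T).
\end{equation}
\end{definition}

\subsection{Relative entropies}

\begin{definition}[Entropy and free energy]
An \emph{entropy} is a continuous concave function $S:[0,1]\to\R$ whose derivative $\mu=S'$ satisfies $\int_0^1\mu_+^{1+d/2}<\infty$. Its reference profile is $g(v)=|\{\lambda\in(0,1):\mu(\lambda)>|v|^2\}|$, and $\rho_0=\int g$. We set
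\begin{align*}
K_\mu(\gamma)&=\tau\big((p^2-\mu)_+\gamma\big)+\tau\big((p^2-\mu)_-(1-\gamma)\big),\\
\cH_\hbar(\gamma)&=\int_0^1K_{\mu(\lambda)}\big(\1(\gamma>\lambda)\big)\,d\lambda,\qquad\cF_\hbar(\gamma)=\cH_\hbar(\gamma)+\cD(\rho_\gamma-\rho_0).
\end{align*}
\end{definition}

Every radial non-increasing $0\le g\le1$ with $\int\jb v^2g<\infty$ arises in this way. The Fermi sea corresponds to a linear $S$. For $\hbar=0$ we recover the usual relative entropy
$$\cH_0(f)=\iint\big(|v|^2(f-g)-S(f)+S(g)\big)\,dx\,dv.$$
The quantity $K_\mu$ is the relative kinetic energy of \cite{FLLS}. The integral over $\lambda$ appears in \cite[(86)]{LS15} as a lower bound: if $-S'$ is operator monotone and $\cH_S$ is the relative entropy of \cite{LS15,LS20}, then
\begin{equation}\label{eq:compare}
\cH_\hbar(\gamma)\le(2\pi\hbar)^d\,\cH_S(\gamma,g(p)).
\end{equation}
We use \eqref{eq:compare} only to compare results. Taking the lower bound as the definition is what frees us from operator monotonicity.

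\begin{theorem}[Global solutions in the energy space]\label{thm:exist}
Let $d\ge1$, $0\le\hbar\le1$, let $S$ be an entropy and let $w$ be defocusing. For every state with $\cF_\hbar(\gamma_0)<\infty$ there is a solution with $\gamma(0)=\gamma_0$ and
\begin{equation}\label{eq:energy}
\cF_\hbar(\gamma(t))\le\cF_\hbar(\gamma_0)\qquad\text{for all }t\in\R.
\end{equation}
\end{theorem}

\subsection{Statement of the main results}

Uniqueness of the classical solution with datum $f_0$ will follow from either of two conditions:
\begin{itemize}
\item[(U1)] $\nu\in L^1\cap L^{1+d/2}$;
\item[(U2)] $d\le3$ and $f_0(x,v)\le\Phi(|v|)$, with $\Phi$ non-increasing and $\int\Phi(|v|)dv<\infty$.
\end{itemize}
The first puts no restriction on the datum, and the second puts none on the potential.

\subsubsection{The semi-classical limit}

\begin{theorem}[Semi-classical limit in the energy space]\label{thm:limit}
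Let $d\ge1$, let $S$ be an entropy and let $w$ be defocusing. Let $\gamma^\hbar$ be any solutions of \eqref{eq:H} satisfying \eqref{eq:energy}, with $\cF_\hbar(\gamma_0^\hbar)$ bounded and $\gamma^\hbar_0\wto f_0$ as $\hbar\to0$.
\begin{enumerate}
\item Every sequence $\hbar\to0$ has a subsequence along which $\gamma^\hbar(t)\wto f(t)$ and $\rho_{\gamma^\hbar(t)}\to\rho_{f(t)}$ in $\sS'$, locally uniformly in $t$. The limit is a solution of \eqref{eq:V} with $f(0)=f_0$, and
$$\cH_0(f(t))\le\liminf\cH_\hbar(\gamma^\hbar(t))\qquad\text{for all }t.$$
\item Under {\rm(U1)} or {\rm(U2)}, $f$ is the only solution with datum $f_0$, and no subsequence is needed.
\item If in addition $\cF_\hbar(\gamma^\hbar_0)\to\cF_0(f_0)$, then for every $t$
$$\cH_\hbar(\gamma^\hbar(t))\to\cH_0(f(t)),\qquad\|E^\hbar(t)-E(t)\|_{L^2}\to0.$$
If moreover $S(m)+cm^2$ is concave for some $c>0$, then
$$\|W_{\gamma^\hbar(t)}-f(t)\|_{L^2(\R^{2d})}\to0.$$
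\end{enumerate}
\end{theorem}

The last condition on $S$ holds for the Fermi, Bose and Boltzmann entropies at positive temperature. Data as in (3) are constructed in Proposition~\ref{prop:data}. When $d=3$, every state $f_0$ equal to $g$ outside a compact set satisfies (U2) and is the limit of such data.

\begin{remark}[Comparison with \cite{LS20}]
The potentials of \cite{LS20} satisfy (U1). Under (U1), the proofs of (1) and (2) use only that $\cH_\hbar(\gamma^\hbar(t))$ and $\|E^\hbar(t)\|_{L^2}$ are bounded, and not the sign of $\hat\nu$. By \eqref{eq:compare} and \cite[Cor.~2.15]{LS20} they therefore apply to all the solutions considered there, including those for the weakly attractive potentials allowed when $d\le2$. The constant in the entropy inequality, which is $4$ for bosons in \cite{LS20}, becomes $1$.
\end{remark}

\subsubsection{Well-posedness of the Vlasov equation}

\begin{theorem}[Well-posedness in the energy space]\label{thm:vlasov}
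Let $S$ be an entropy, $w$ defocusing and $\cF_0(f_0)<\infty$. Under {\rm(U1)} or {\rm(U2)}, equation \eqref{eq:V} has exactly one solution with datum $f_0$, and $\cF_0(f(t))=\cF_0(f_0)$ for all $t$. Under {\rm(U2)}, for every $T$ there is $Q$ such that $f(t,x,v)\le\Phi((|v|-Q)_+)$ for $|t|\le T$.
\end{theorem}

\subsubsection{General reference states and attractive forces}

Let $\gamma^\fr(t)$ denote the evolution of $\gamma_0$ with $E=0$.

\begin{theorem}[Solutions without an entropy]\label{thm:general}
Let $d\ge1$, $0\le\hbar\le1$, $\rho_0\ge0$ and $G_0=M_0\jb v^{-2d-6}$. Let $\gamma_0\in\cX(G_0,M_0)$ be such that $\rho_{\gamma^\fr(t)}-\rho_0$ is bounded in $L^1+L^2$, locally in time. Assume one of the following:
\begin{itemize}
\item[(A)] $w\in\sS(\R^d)$, with no sign condition;
\item[(B)] $w$ is defocusing, $\cD(\rho_{\gamma_0}-\rho_0)<\infty$, and $j_{\gamma^\fr(t)}-j_0$ is bounded in $L^1+L^2$, locally in time, for some $j_0\in\R^d$.
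\end{itemize}
Then there is a global solution with datum $\gamma_0$, for which $G,M$ in \eqref{eq:bounds} depend only on $T$, $w$ and the assumed bounds, and not on $\hbar$. For $\hbar=0$ it is unique under {\rm(U1)} or {\rm(U2)}.

If the assumptions hold uniformly for a family $\gamma_0^\hbar\wto f_0$, these solutions converge along subsequences to solutions of \eqref{eq:V}, as in Theorem~\ref{thm:limit}. No subsequence is needed under {\rm(U1)}, or if $f_0$ satisfies {\rm(U2)} and the assumptions above.
\end{theorem}

\begin{remark}[Examples]
The conditions on $\gamma^\fr$ hold for every state $g(p)+R$ with $\|\jb pR\jb p\|_1\le M_0$, where $0\le g\le G_0$ is \emph{any} measurable function and $\rho_0=\int g$. Such a $g$ may be anisotropic, discontinuous and linearly unstable. Case (A) also applies to all the initial data of \cite[Thm.~2.22]{LS20}. Indeed, they lie in $\cX(G_0,M_0)$ by \eqref{eq:compare} and Lemma~\ref{lem:dom}, the free flow preserves $\cH_S$, and the Lieb--Thirring inequality \cite[Thm.~2.6]{LS20} bounds the density. So the defocusing condition is unnecessary for Schwartz potentials.
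\end{remark}

\subsection{Earlier work}

For finitely many particles the limit goes back to Lions--Paul \cite{LP} and Markowich--Mauser \cite{MM}. Strong convergence with Coulomb forces, towards regular solutions, is proved in \cite{LaSa,CLS}. At positive density and fixed $\hbar$, global well-posedness of \eqref{eq:H} in the energy space is known for short-range potentials and $d\le3$ \cite{LS15,CHP,HH}.

The closest work after \cite{LS20} is by Smith \cite{Sm}. For $d=3$, integrable potentials and smooth data, it gives strong convergence at rate $\hbar^2$ as long as high Sobolev norms stay bounded. It also gives convergence uniformly in time for small perturbations of Penrose-stable states. It does not cover the Coulomb potential, the Fermi sea or large rough data, and our results do not contain its rates.

On the classical side, global smooth solutions of the Vlasov--Poisson system with a steady background were constructed in \cite{Pa,Sc12}, under regularity, decay and structural assumptions. Theorems~\ref{thm:vlasov} and~\ref{thm:general} require no regularity, and uniqueness holds among all solutions satisfying \eqref{eq:bounds}.

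\begin{remark}[What is not proved]
We do not prove uniqueness for \eqref{eq:H} at fixed $\hbar$, which is why Theorem~\ref{thm:limit} is stated for any solutions. We give no rate, and we do not construct solutions for attractive singular potentials. For the Coulomb potential without (U2) we obtain only subsequential limits. Some restriction is to be expected there, in view of the recent preprint \cite{NU} on non-uniqueness at zero density.
\end{remark}

\section{Semi-classical limit}\label{sec:limit}

By time reversal we may argue for $t\ge0$ whenever convenient. Constants do not depend on $\hbar$, except in the first step of the proof of Lemma~\ref{lem:work} and in the limit $R\to\infty$ there.

\subsection{Tools}

Let $\kappa$ be the fundamental solution of $-\Delta$ times a smooth radial cut-off, supported in the unit ball and equal to $1$ near $0$. Then $-\Delta\kappa=\delta-\eta$ with $\eta\in C_c^\infty$, $|\nabla\kappa|\le C|x|^{1-d}$ and $|\hat\kappa|\le C\jb\xi^{-2}$. Every gradient field satisfies
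\begin{equation}\label{eq:split}
E=\eta*E-\nabla\kappa*\Div E.
\end{equation}
For the field of a state, $\Div E$ may be replaced here by $\nu*\rho$, since $\int\nabla\kappa=0$.

With $\cM$ the Hardy--Littlewood maximal function, every $u\in C^1$ satisfies the standard inequality (see e.g.\ \cite{CDL})
\begin{equation}\label{eq:max}
|u(x)-u(y)|\le C|x-y|\big(\cM\nabla u(x)+\cM\nabla u(y)\big).
\end{equation}

Fix a real even $\chi\in\sS$ with $\|\chi\|_{L^2}=1$ and $\hat\chi$ supported in the unit ball. Let $\chi_{x,v}(z)=\hbar^{-d/4}\chi((z-x)/\sqrt\hbar)e^{iv\cdot z/\hbar}$, and let $m_A(x,v)=\jb{\chi_{x,v},A\chi_{x,v}}$ be the Husimi function. It is the convolution of $W_A$ with an approximate identity. For $A\ge0$ and $\psi\ge0$,
\begin{equation}\label{eq:husimi}
\iint\psi(v)\,m_A\,dx\,dv=\tau\big((\psi*\beta_\hbar)(p)A\big),\qquad m_{\psi(p)}=\psi*\beta_\hbar,
\end{equation}
where $\beta_\hbar$ is an even probability density supported in $\{|v|\le\sqrt\hbar\}$. For $\hbar=0$ we set $m_A=A$.

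Finally, fix an even probability density $\zeta\in\sS$ with $0\le\hat\zeta\in C_c^\infty$. We put $\zeta_\eps=\eps^{-d}\zeta(\cdot/\eps)$ and $\nu_\eps=\nu*\zeta_\eps$, so that $\|\nu_\eps\|\le\|\nu\|$.

\subsection{Compactness}

\begin{lemma}\label{lem:kernel}
The following bounds are uniform for $\gamma\in\cX(G,M)$, $0\le\hbar\le1$ and $R\ge1$, with $K$ any compact set.
\begin{enumerate}
\item $\rho_\gamma$, $j_\gamma$ and $F_\gamma(\cdot,y)$ are bounded in $L^1+L^\infty$.
\item $\int_K|F_\gamma(x,y)-\rho_\gamma(x)|\,dx\le C_K|y|$ for $|y|\le1$.
\item $F_\gamma=F'+F''$ with $|F'|\le CR^d$ and $\|F''\|_{L^2(K)}\le C_K/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=\rho_{p\cdot\gamma p}$. Then $\rho+e\le\int\jb v^2G+\rho_\omega+\rho_{p\cdot\omega p}$ is bounded in $L^1+L^\infty$. With $x_\pm=x\pm\hbar y/2$, the Cauchy--Schwarz inequality shows that $|F|$ and $|\nabla_yF|$ are at most $(\rho+e)(x_+)+(\rho+e)(x_-)$, and that $|j|\le\rho+e$. This gives (1) and (2).

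For (3), let $\Pi=\1(|p|\le R)$ and $F'=F_{\Pi\gamma\Pi}$, which is bounded by $CR^d$. The remainder is $\Pi^\perp\gamma+\Pi\gamma\Pi^\perp$. For real $\theta\in C_c^\infty(\R^d)$,
$$\|\gamma\Pi^\perp\theta\|_2^2\le\tau\big(\theta\Pi^\perp(G(p)+\omega)\Pi^\perp\theta\big)\le C_\theta R^{-2}.$$
Taking $\theta=1$ on a large ball gives the claim.
\end{proof}

\begin{proposition}[Stability of the equation]\label{prop:compact}
Let $\hbar_n\to\hbar$, where either $\hbar=0$ or $\hbar_n\equiv\hbar$. Let $\gamma_n$ solve \eqref{eq:F} on $[-T,T]$ with gradient fields $E_n$, and assume \eqref{eq:bounds} uniformly in $n$. Along a subsequence, and uniformly in $t$,
$$\gamma_n(t)\wto\gamma(t)\in\cX(G,M),\qquad\int\varphi\,\rho_{\gamma_n(t)}\to\int\varphi\,\rho_{\gamma(t)}\quad(\varphi\in L^1\cap C_0).$$
If $E_n(t)\to E(t)$ in $L^1_\loc$ for each $t$, then $\gamma$ solves \eqref{eq:F} with $E$. This is the case, and $E$ is the field of $\gamma$, when $E_n$ is the field of $\gamma_n$ for the interaction $\nu$, or for $\nu_{\eps_n}$ with $\eps_n\to0$.
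\end{proposition}

\begin{proof}
Both $F_n$ and $E_n^{[\hbar_n]}$ are bounded in $L^\infty_tL^2_\loc$. By \eqref{eq:F} and Ascoli's theorem, a subsequence of $F_n(t)$ converges weakly in $L^2_\loc$, uniformly in $t$. It converges in $\sS'$ by Lemma~\ref{lem:kernel}(1). If $\hbar>0$ this is weak operator convergence, and $\cX(G,M)$ is closed by weak-$*$ compactness in the trace class. If $\hbar=0$, the Husimi functions have the same limit $f(t)$. Then $0\le f\le1$, and $\iint\jb v^2(f-G)_+\le M$ by \eqref{eq:husimi}. The densities converge by Lemma~\ref{lem:kernel}(1)--(2).

Assume that $E_n(t)\to E(t)$ in $L^1_\loc$. Then $E_n^{[\hbar_n]}-E^{[\hbar]}$ tends to $0$ in $L^1_\loc(dt\,dx\,dy)$ and is bounded in $L^2_\loc$. By Lemma~\ref{lem:kernel}(3), its product with $F_n$ has norm at most $CR^do(1)+C/R$ in $L^1_\loc$, for every $R$. Since $E^{[\hbar]}F_n\to E^{[\hbar]}F$ in distributions, \eqref{eq:F} passes to the limit.

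In the last situation, \eqref{eq:split} and $\nabla\kappa\in L^1$ show that $E_n(t)$ is precompact in $L^1_\loc$. For $\psi\in\sS$ we have $\nu_{\eps_n}*\psi\to\nu*\psi$ in $L^1\cap C_0$. So every limit point is the field of $\gamma(t)$.
\end{proof}

\section{Berezin--Lieb inequalities}\label{sec:BL}

In this section $P_\lambda=\1(\gamma>\lambda)$, so that $\gamma=\int_0^1P_\lambda\,d\lambda$. We first show that the entropy controls high velocities. A similar splitting in momentum is used in \cite{HH}.

\begin{lemma}\label{lem:dom}
If $\cH_\hbar(\gamma)\le M$, then $\gamma\in\cX(G,4M)$ with $G(v)=2|\{\lambda:|v|^2\le2\mu(\lambda)_++1\}|$.
\end{lemma}

\begin{proof}
Let $\Pi=\1(p^2\le2\mu_++1)$. Outside this ball $\jb v^2\le2(|v|^2-\mu)$. Hence every state $P$ satisfies
\begin{equation}\label{eq:dom}
P\le2\Pi+2\Pi^\perp P\Pi^\perp,\qquad\tau(\jb p\Pi^\perp P\Pi^\perp\jb p)\le2K_\mu(P).
\end{equation}
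Take $P=P_\lambda$ and $\mu=\mu(\lambda)$, and integrate over $\lambda$.
\end{proof}

\begin{lemma}[Bathtub principle]\label{lem:bath}
Let $\hbar>0$. If $\gamma=\int_0^1\gamma_\lambda\,d\lambda$ for some states $\gamma_\lambda$, then $\cH_\hbar(\gamma)\le\int_0^1K_{\mu(\lambda)}(\gamma_\lambda)\,d\lambda$. Moreover, $\cH_\hbar$ is weakly lower semi-continuous.
\end{lemma}

\begin{proof}
For $e\in\R$ let $\Pi_e=\1(p^2\le e)$ and $\lambda_e=|\{\mu>e\}|$. We have $(p^2-\mu)_+=\int_\mu^\infty\Pi_e^\perp de$ and $(p^2-\mu)_-=\int_{-\infty}^\mu\Pi_e\,de$. Hence
$$\int_0^1K_{\mu(\lambda)}(\gamma_\lambda)\,d\lambda=\int_\R\big(\tau(\Pi_e^\perp B_1)+\tau(\Pi_eB_2)\big)\,de,$$
where $B_1=\int_{\lambda_e}^1\gamma_\lambda\,d\lambda$ and $B_2=\int_0^{\lambda_e}(1-\gamma_\lambda)\,d\lambda$ are non-negative, and $B_1-B_2=B:=\gamma-\lambda_e$. For $\gamma_\lambda=P_\lambda$ the integrand is
$$\Psi(B):=\tau(\Pi_e^\perp B_+)+\tau(\Pi_eB_-).$$
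(This representation is reminiscent of Frenkel's formula \cite{Fr}.)

Let $R_n\uparrow1$ be finite-rank projections commuting with $\Pi_e$, and let $B^{(n)}=R_nBR_n$. Since $\tau(B^{(n)}_+)\le\tau(R_nB_1R_n)$,
$$\Psi(B^{(n)})=\tau(B^{(n)}_+)-\tau(\Pi_eB^{(n)})\le\tau(\Pi_e^\perp B_1)+\tau(\Pi_eB_2).$$
As $B^{(n)}_\pm\to B_\pm$ strongly, Fatou's lemma gives $\Psi(B)\le\liminf\Psi(B^{(n)})$. This proves the inequality. The choice $B_1=B_+$, $B_2=B_-$ shows that $\Psi(B)=\sup_n\Psi(B^{(n)})$, a supremum of weakly continuous functions. We conclude by Fatou's lemma in $e$.
\end{proof}

Consider now weights $u_\lambda(v)=\alpha(v)-\theta(\lambda)$, with $\alpha$ continuous and $\theta\in L^1(0,1)$ non-increasing. Set
$$\cN^u_\hbar(\gamma)=\int_0^1\Big(\tau\big(u_\lambda(p)_+P_\lambda\big)+\tau\big(u_\lambda(p)_-P_\lambda^\perp\big)\Big)d\lambda.$$
The weight $|v|^2-\mu(\lambda)$ gives $\cH_\hbar$.

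\begin{lemma}[Asymptotic Berezin--Lieb inequality]\label{lem:BL}
If $0\le\hbar_n\to0$ and $\gamma_n\wto f$, then $\cN_0^u(f)\le\liminf\cN^u_{\hbar_n}(\gamma_n)$.
\end{lemma}

\begin{proof}
Let $\psi_\lambda^\pm=(\pm u_\lambda-\eps)_+\1(|v|\le1/\eps)$. By continuity of $\alpha$, we have $\psi^\pm_\lambda*\beta_\hbar\le(u_\lambda)_\pm$ for all $\lambda$ once $\hbar$ is small. By \eqref{eq:husimi},
$$\cN_\hbar^u(\gamma)\ge\iint\int_0^1\big(\psi^+_\lambda m_{P_\lambda}+\psi^-_\lambda(1-m_{P_\lambda})\big)\,d\lambda\,dx\,dv.$$
Now $0\le m_{P_\lambda}\le1$ and $\int_0^1m_{P_\lambda}d\lambda=m_\gamma$, while $\psi_\lambda^+$ is non-decreasing and $\psi_\lambda^-$ is non-increasing in $\lambda$. So the inner integral is at least $\mathcal C_\eps(m_\gamma,v)$, where
$$\mathcal C_\eps(s,v)=\int_0^s\psi_\lambda^+(v)\,d\lambda+\int_s^1\psi^-_\lambda(v)\,d\lambda.$$
This function is non-negative, continuous and convex in $s$. Since $m_{\gamma_n}\to f$ weakly-$*$ in $L^\infty$, the $\liminf$ is at least $\iint\mathcal C_\eps(f,v)$. This increases to $\cN_0^u(f)$ as $\eps\to0$.
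\end{proof}

\begin{lemma}[Klein inequality]\label{lem:klein}
For $u_\lambda=2(\lambda-g(v))$ we have $\|\gamma-g(p)\|_2^2\le\cN_\hbar^u(\gamma)$, with equality when $\hbar=0$.
\end{lemma}

\begin{proof}
The case $\hbar=0$ is a direct computation. Let $\hbar>0$, assume $\cN_\hbar^u(\gamma)<\infty$, and write $g=g(p)$. The operators
$$X_\lambda=P_\lambda\1(g<\lambda-\eps)-P_\lambda^\perp\1(g>\lambda+\eps)$$
satisfy $\int\|X_\lambda\|_2^2d\lambda<\infty$. For $\lambda<\lambda'$ the cross terms vanish and
$$\tau(X_\lambda^*X_{\lambda'})=\tau\big(P_{\lambda'}\1(g<\lambda-\eps)\big)+\tau\big(P_\lambda^\perp\1(g>\lambda'+\eps)\big).$$
Integrating over $\lambda<\lambda'$ gives $\|\int X_\lambda d\lambda\|_2^2\le\cN_\hbar^u(\gamma)$. As $\eps\to0$, $\int X_\lambda d\lambda$ converges strongly to $\gamma-g$, and Fatou's lemma applies.
\end{proof}

\section{Global solutions in the energy space}\label{sec:energy}

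Call a gradient field \emph{regular} if it is bounded in $L^2$, continuous in time with values in $L^2_\loc$, and has its Fourier transform supported in a fixed ball. It is then bounded with all its derivatives. The propagator $U(t)$ of $p^2+V(t)$ exists and preserves $\sS$ and $H^1$. By duality, $\gamma(t)=U(t)\gamma_0U(t)^*$ is the only state solving \eqref{eq:F} with this field and datum $\gamma_0$. For $\hbar=0$, conjugation by $U$ means transport by the Hamiltonian flow. As long as $\gamma(t)\in\cX(G,M)$ we have $\partial_t\rho+\Div j=0$, as is seen by summing over the columns of $U\gamma_0^{1/2}$.

\begin{lemma}[Work of an external force]\label{lem:work}
Let $V(t)=\sum_{i=1}^nc_i(t)\phi_i$, where $c$ is continuous and the $\phi_i\in L^1$ are real with compactly supported Fourier transforms. If $\cH_\hbar(\gamma_0)<\infty$, then
$$\cH_\hbar(\gamma(t))=\cH_\hbar(\gamma_0)+\int_0^t\!\!\int E\cdot j_{\gamma(s)}\,dx\,ds.$$
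On $[-T,T]$ this is bounded in terms of $\cH_\hbar(\gamma_0)$, $T$, the $\phi_i$ and $\sup|c|$.
\end{lemma}

\begin{proof}
Fix $\mu$ and a projection $P$ with $K_\mu(P)<\infty$. Let $P(t)=UPU^*$ and $h=|v|^2-\mu$, and let $\Pi$ be as in \eqref{eq:dom}. We first take $\hbar>0$.

\emph{Step 1: $\|\jb p\Pi^\perp P(t)\|_2$ is locally bounded.} Let $a_R=\min(\jb p,R)$. The bounded operator $X_R=a_R\Pi^\perp UP$ solves
$$i\hbar\partial_tX_R=p^2X_R+(a_R\Pi^\perp Va_R^{-1})X_R+(a_R\Pi^\perp V\Pi)UP.$$
Uniformly in $R$, the first bracket is bounded, and the second bracket and $X_R(0)$ are Hilbert--Schmidt. Iterating Duhamel's formula bounds $\|X_R(t)\|_2$ uniformly in $R$.

\emph{Step 2: the identity for one layer.} Let $\psi\ge0$ be bounded with compact support. Then $\psi(p)^{1/2}V$ is Hilbert--Schmidt and $\psi(p)V$ is trace class \cite[Thm.~4.5]{Si}. For any projection $P'$ with $\tau(\psi(p)P')<\infty$, Duhamel's formula for $\psi(p)^{1/2}UP'$ gives
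$$\frac d{dt}\tau\big(\psi(p)P'(t)\big)=\frac i\hbar\tau\big([V,\psi(p)]P'(t)\big).$$
Let $h_R=h\,\theta(v/R)$, with $\theta\in C_c^\infty$ radial, non-increasing and equal to $1$ on the unit ball, and with $R^2>|\mu|+1$. Apply the identity to $((h_R)_+,P)$ and to $(h_-,P^\perp)$. Since $\tau([V,h_-(p)])=0$,
$$\frac d{dt}\Big(\tau\big((h_R)_+P(t)\big)+\tau\big(h_-P(t)^\perp\big)\Big)=\frac i\hbar\tau\big([V,h_R(p)]P(t)\big).$$
Because $\hat V$ has compact support, $[V,(h-h_R)(p)]$ lives on $\{|p|>R-C\}$. It is uniformly bounded after division by $\jb p$ on both sides. By Step 1 its contribution vanishes as $R\to\infty$. As $\frac i\hbar[V,p^2]=E\cdot p+p\cdot E$, we obtain
\begin{equation}\label{eq:layer}
K_\mu(P(t))=K_\mu(P)+\int_0^t\!\!\int E\cdot j_{P(s)}\,dx\,ds.
\end{equation}
For $\hbar=0$, \eqref{eq:layer} follows by differentiating $(h_R)_+$ and $h_-$ along characteristics. Here one uses that $E\in L^1$ and that velocities change by a bounded amount.

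\emph{Step 3.} By \eqref{eq:dom},
$$\Big|\int E\cdot j_{P(s)}\Big|\le C\|E\|_{L^1\cap L^\infty}\big((1+\mu_+)^{1+d/2}+K_\mu(P(s))\big).$$
Gronwall's lemma allows us to integrate \eqref{eq:layer} over $\lambda$, with $P=\1(\gamma_0>\lambda)$ and $P(t)=\1(\gamma(t)>\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\emph{Step 1: a Galerkin scheme for the field.} Assume first that $\hat\nu\not\equiv0$ has compact support (the case $\nu=0$ is trivial). Apply the Gram--Schmidt process for $(\cdot,\cdot)_\nu$ to a dense sequence of real Schwartz functions. This gives an orthonormal family $(\psi_i)$ whose span, together with the null vectors, is dense in $\sS$. Null vectors satisfy $\nu*\psi=0$. With $\phi_i=\nu*\psi_i$, definition \eqref{eq:D} becomes
\begin{equation}\label{eq:parseval}
\cD(\sigma)=\frac12\sum_i\Big(\int\phi_i\sigma\Big)^2.
\end{equation}

For $c\in C([-n,n],\R^n)$, let $\gamma(t)$ be the evolution of $\gamma_0$ in the potential $\sum_{i\le n}c_i\phi_i$. Its force satisfies $\|E\|_{L^2}^2\le\|\nu\||c|^2$. Put $q_i(t)=\int\phi_i(\rho_{\gamma(t)}-\rho_0)$, so that $\dot q_i=\int\nabla\phi_i\cdot j$. By Lemmas~\ref{lem:work}, \ref{lem:dom} and~\ref{lem:kernel}, the map $c\mapsto q$ is compact. It is continuous by Proposition~\ref{prop:compact} and uniqueness for the linear equation.

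Suppose that $c=\theta q$ with $0\le\theta\le1$. Then $\int E\cdot j=-c\cdot\dot q=-\frac\theta2\frac d{dt}|q|^2$, and Lemma~\ref{lem:work} gives
\begin{equation}\label{eq:galerkin}
\cH_\hbar(\gamma(t))+\frac\theta2|q(t)|^2=\cH_\hbar(\gamma_0)+\frac\theta2|q(0)|^2\le\cF_\hbar(\gamma_0).
\end{equation}
Thus $|c|^2\le2\cF_\hbar(\gamma_0)$, and Schaefer's theorem yields a fixed point. We call its state and force $\gamma_n$ and $E_n$.

\emph{Step 2: $n\to\infty$.} By Proposition~\ref{prop:compact}, $\gamma_n(t)\wto\gamma(t)$ along a subsequence. The $E_n(t)$ are bounded in $L^2$ with a fixed Fourier support, hence precompact in $L^2_\loc$. For $i\le n$,
$$\int\psi_i\Div E_n=c_i=\int\psi_i\;\nu*(\rho_{\gamma_n}-\rho_0),$$
and both sides vanish if $\psi_i$ is replaced by a null vector. So $E_n(t)$ converges to the field of $\gamma(t)$, and $\gamma$ is a solution. Inequality \eqref{eq:energy} follows from \eqref{eq:parseval}, \eqref{eq:galerkin} and Lemma~\ref{lem:bath} (Lemma~\ref{lem:BL} if $\hbar=0$).

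\emph{Step 3: general $\nu$.} Let $\cD_\eps$ be the potential energy for $\nu_\eps$. Testing \eqref{eq:D} with $\zeta_\eps*\psi$ and using $\hat\zeta_\eps^2\le\hat\zeta_\eps$ gives $\cD_\eps\le\cD$. The solutions $\gamma_\eps$ for $\nu_\eps$ therefore satisfy \eqref{eq:bounds} uniformly. By Proposition~\ref{prop:compact} a subsequence converges to a solution. By \eqref{eq:D}, $\cD(\sigma(t))\le\liminf\cD_\eps(\sigma_\eps(t))$, which gives \eqref{eq:energy}.
\end{proof}

\section{General reference states}\label{sec:general}

We now prove the existence part of Theorem~\ref{thm:general}. By Proposition~\ref{prop:compact}, it suffices to treat $w*\zeta_\eps$ with bounds independent of $\eps$. We thus assume that $\hat\nu$ has compact support. Except in Section~\ref{sec:local}, constants do not depend on this support. They may depend on $T$.

\subsection{Splitting the state}

We work with a square root of $\gamma$, as is done in \cite{CLS} for stability estimates. Let $b=G_0(p)^{1/2}$. Douglas' lemma \cite{Do} states that $AA^*\le BB^*$ implies $A=BL$ for a contraction $L$. Applied to the row $B=(b,\omega^{1/2})$, it gives
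$$\gamma_0^{1/2}=bL_0+Y_0,\qquad\|L_0\|\le1,\qquad\|\jb pY_0\|_2^2\le M_0.$$
For $\hbar=0$, take $Y_0=(\sqrt{f_0}-b)_+$. Given a regular field, put $L=UL_0U^*$, $\Theta=LL^*$ and $Y=U\gamma_0^{1/2}U^*-bL$. Then $\|Y\|\le C$ and
$$\gamma=\Gamma+\Lambda+YY^*,\qquad\Gamma=b\Theta b,\qquad\Lambda=bLY^*+YL^*b.$$
Let $N=\|Y\|_2^2$ and $\cE=\|\jb pY\|_2^2$. Since $\gamma\le2b^2+2YY^*$, we have $\gamma\in\cX(2G_0,2\cE)$. With $\sigma_\Gamma=\rho_\Gamma-\rho_0$ and $J=j_\Gamma-j_0$, the Cauchy--Schwarz inequality and $\Gamma\le b^2$ give
\begin{equation}\label{eq:pieces}
\begin{gathered}
\|\sigma_\Gamma\|_{L^\infty}+\|J\|_{L^\infty}\le C,\qquad\|\rho_\Lambda\|_{L^2}^2+\|\rho_{YY^*}\|_{L^1}\le CN,\\
\|j_\Lambda\|_{L^2}^2+\|j_{YY^*}\|_{L^1}\le C\cE.
\end{gathered}
\end{equation}
For the free evolution $\cE$ is constant. The hypotheses and \eqref{eq:pieces} then show that $\sigma_\Gamma^\fr$, and in case (B) also $J^\fr$, are bounded in $(L^1+L^2)\cap L^\infty\subset L^2$.

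The equation for $Y$ is
\begin{equation}\label{eq:Y}
i\hbar\partial_tY=[p^2+V,Y]+[V,b]L.
\end{equation}
In momentum space, $[V,b]$ has a kernel proportional to $\hat V(\xi)(b(v)-b(v+\hbar\xi))$. Since $\|\jb v(b-b(\cdot+\xi))\|_{L^2}\le C|\xi|$, we get
\begin{equation}\label{eq:comm}
\|\jb p[V,b]\|_2+\|[V,b^{1/2}]\|_2\le C\hbar\|E\|_{L^2},
\end{equation}
the second term being estimated in the same way. By Duhamel's formula $\cE$ stays finite, and
\begin{equation}\label{eq:E}
\dot\cE=\int E\cdot j_{YY^*}+O\big(\|E\|_{L^2}\cE^{1/2}\big).
\end{equation}

\subsection{Comparison with the free flow}

Let $B$ be $\varphi(x)$ or $\varphi p_l+p_l\varphi$, with $\varphi\in\sS$, and let $B_t=e^{itp^2/\hbar}Be^{-itp^2/\hbar}$. From $i\hbar\partial_t\Gamma=[p^2,\Gamma]+b[V,\Theta]b$ we obtain
\begin{equation}\label{eq:duhamel}
\tau\big(B(\Gamma-\Gamma^\fr)(t)\big)=\frac1{i\hbar}\int_0^t\tau\big(b[V,\Theta]b\,B_{t-s}\big)\,ds.
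\end{equation}
The next lemma uses no regularity of $\Theta$. This is why the reference state may be rough.

\begin{lemma}\label{lem:rough}
For $0\le\Theta\le1$ and $|t|\le T$,
\begin{equation}\label{eq:L2}
|\tau(b[V,\Theta]b\,B_t)|\le C\hbar\|\nabla V\|_{L^2}\|\varphi\|_{H^1}.
\end{equation}
If $B=\varphi$ and $w$ is a translate of an element of a bounded subset of $\sS$, then
\begin{equation}\label{eq:L1}
\|[w,bB_tb]\|_1\le C\hbar\|\varphi\|_{W^{1,\infty}},\qquad\|[w,b]\|_1\le C\hbar.
\end{equation}
\end{lemma}

\begin{proof}
For $\hbar=0$ (after dividing by $\hbar$) these follow from an integration by parts and H\"older's inequality. Let $\hbar>0$, and set $a=b^{1/2}$, $\Gamma'=a\Theta a$ and $B'=aB_ta$. Since $\jb va\in L^2$ and $|\nabla a|\le Ca$, and since the free flow turns $x$ into $x-2tp$,
$$\|B'\|_2+\hbar^{-1}\|[x,B']\|_2\le C\|\varphi\|_{H^1}.$$
We must estimate $\tau(a[V,\Theta]aB')$, where
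$$a[V,\Theta]a=[V,\Gamma']-[V,a]\Theta a-a\Theta[V,a].$$
The last two terms are handled by \eqref{eq:comm}. For the first, write the trace with integral kernels and apply \eqref{eq:max} to $V$. This gives
$$|\tau([V,\Gamma']B')|\le C\|(\cM\nabla V)\Gamma'\|_2\,\|[x,B']\|_2.$$
As $\Gamma'^2\le Ca^2$ has a bounded density, the first factor is at most $C\|\nabla V\|_{L^2}$. This proves \eqref{eq:L2}.

For \eqref{eq:L1}, by translation we may write $w=w_1w_2$ with $w_1=\jb x^{-d-1}$ and $w_2\in\sS$. The Birman--Solomyak bound $\tr|u(x)\beta(-i\nabla)|\le C\|u\|_{\ell^1(L^2)}\|\beta\|_{\ell^1(L^2)}$ \cite[Thm.~4.5]{Si} gives $\|w_ib\|_1\le C$. For $A=bB_tb$ we have $[x,A]=\hbar\,bA'b$ with $\|A'\|\le C\|\varphi\|_{W^{1,\infty}}$. Now use $[w,A]=w_1[w_2,A]+[w_1,A]w_2$, the bound $\int|\xi||\hat w_i|\le C$, and
$$[e^{i\xi\cdot x},A]=i\int_0^1e^{is\xi\cdot x}[\xi\cdot x,A]e^{i(1-s)\xi\cdot x}\,ds.$$
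The same argument applies to $A=b$.
\end{proof}

From \eqref{eq:duhamel} and \eqref{eq:L2} we deduce, the term $J$ being present only in case (B),
\begin{equation}\label{eq:Hminus}
\|\sigma_\Gamma(t)\|_{H^{-1}}+\|J(t)\|_{H^{-1}}\le C+C\int_0^t\|E\|_{L^2}\,ds.
\end{equation}

\subsection{Local existence}\label{sec:local}

Consider regular fields with Fourier support in that of $\nu$, so that $\|E\|_{L^\infty}\le C\|E\|_{L^2}$. By \eqref{eq:pieces}, \eqref{eq:E} and \eqref{eq:Hminus}, the quantities $\cE$ and $\|\sigma\|_{H^{-1}+L^1}$, and in case (B) also $\|j-j_0\|_{H^{-1}+L^1}$, are bounded by a function of $\int_0^t\|E\|_{L^2}$. Hence $\gamma(t)$ has a regular field $E'$. In case (A) it is $-\nabla w*\sigma$. In case (B) it is $E'(0)-\int_0^t\mathbb P\,\nu*(j-j_0)\,ds$, where $\mathbb P$ is the projection on gradients. In both cases $\|E'(t)\|_{L^2}\le\Psi(\int_0^t\|E\|_{L^2})$ for an increasing function $\Psi\ge1$.

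Given a solution on $[0,t_0]$, possibly with $t_0=0$, let $R=\Psi(1+\int_0^{t_0}\|E\|_{L^2})$. The regular continuations of its field to $[t_0,t_0+1/R]$ with $\|E\|_{L^2}\le R$ form a closed convex subset of $C_tL^2_\loc$. The map $E\mapsto E'$ preserves this set. It is continuous with precompact image by Proposition~\ref{prop:compact}. The Schauder--Tychonoff theorem therefore extends the solution. It remains to bound $\|E\|_{L^2}$ and $\cE$ a priori.

\subsection{A priori bounds in case (A)}

Write $V=V_1+V_2$ with $V_1=w*(\sigma_\Gamma+\rho_\Lambda)$ and $V_2=w*\rho_{YY^*}$, and let $y=\|\nabla V_1\|_{L^2}^2$. The potential $V_2$ is a superposition of translates of $w$ with total weight $N$. By \eqref{eq:Y}, \eqref{eq:comm} and \eqref{eq:L1},
$$\dot N\le CN^{1/2}y^{1/2}+C\|Y\|N\le C(N+y).$$
In \eqref{eq:duhamel}, use \eqref{eq:L2} for $V_1$ and \eqref{eq:L1} for $V_2$. This shows that $u=\nabla w*(\sigma_\Gamma-\sigma^\fr_\Gamma)$ splits as $u'+u''$ with
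$$\|u'\|_{L^2}\le C\int_0^ty^{1/2},\qquad\|u''\|_{L^1}\le C\int_0^tN.$$
Since $u$ is bounded by \eqref{eq:pieces}, we have $|u|^2\le4|u'|^2+C|u''|$. Hence $y\le C+CN+C\int_0^t(y+N)$, and Gronwall's lemma bounds $y+N$. Then $E$ is bounded in $L^2\cap L^\infty$, and \eqref{eq:E} bounds $\cE$.

\subsection{A priori bounds in case (B)}

In Fourier variables, the continuity equation gives $\frac d{dt}\cD(\sigma)=-\int E\cdot(j-j_0)$. Let $y=\cE+\cD(\sigma)$ and $I=1+\int_0^ty$. By \eqref{eq:ED}, \eqref{eq:pieces}, \eqref{eq:E} and \eqref{eq:Hminus},
$$\dot y=-\jb{E,J}+O(y),\qquad\|\sigma_\Gamma\|_{H^{-1}}^2+\|J\|_{H^{-1}}^2\le CI.$$
By \eqref{eq:split},
$$E=\big(\eta*E-\nabla\kappa*\nu*\rho_\Lambda\big)-\nabla\kappa*\nu*\rho_{YY^*}-\nabla\kappa*\nu*\sigma_\Gamma.$$
The first term has norm $O(y^{1/2})$ in $H^1$, and the second has norm $O(y)$ in $L^1$. As $J$ is controlled in $H^{-1}\cap L^\infty$, they contribute $O(y+I)$ to $\jb{E,J}$.

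The third term is a time derivative, up to an admissible error. Indeed,
$$i\hbar\partial_t\Gamma=[p^2+V,\Gamma]-[V,b]\Theta b-b\Theta[V,b],$$
so that $\partial_t\sigma_\Gamma+\Div J=s$ with $\|s\|_{L^2}\le C\|E\|_{L^2}$, by \eqref{eq:comm}. Therefore
$$-\jb{\nabla\kappa*\nu*\sigma_\Gamma,J}=-\frac12\frac d{dt}\jb{\kappa*\nu*\sigma_\Gamma,\sigma_\Gamma}+O(y+I),$$
and $|\jb{\kappa*\nu*\sigma_\Gamma,\sigma_\Gamma}|\le C\|\sigma_\Gamma\|_{H^{-1}}^2\le CI$. Integrating in time gives $y\le CI$, and Gronwall's lemma bounds $y$. This completes the existence part of Theorem~\ref{thm:general}. \qed

\section{Uniqueness of solutions to the Vlasov equation}\label{sec:unique}

Like \cite{LS20}, we follow Loeper \cite{Lo} and compare characteristics. We replace optimal transport by the maximal function, in the spirit of \cite{CDL}. We also cap the distance between characteristics, so that only one of the two solutions needs a bounded density.

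\begin{proposition}[Weak-strong uniqueness]\label{prop:unique}
Let $f,\tilde f$ be solutions of \eqref{eq:V} on $[0,T]$ with the same datum $f_0$. Assume either {\rm(U1)}, or that $d\le3$ and $\tilde f(t,x,v)\le\tilde\Phi(|v|)$ with $\tilde\Phi$ non-increasing and $\int\tilde\Phi(|v|)dv<\infty$. Then $f=\tilde f$. No sign condition on $w$ is needed.
\end{proposition}

\begin{proof}
We refer to the two assumptions as the first and the second case.

\emph{Step 1: characteristics.} Take $\omega=(f-G)_+\le1$. The usual kinetic interpolation inequality gives
\begin{equation}\label{eq:rho}
\rho_f\le C+\rho_\omega,\qquad\|\rho_\omega\|_{L^1\cap L^{1+2/d}}\le C.
\end{equation}
So $E\in L^\infty_tW^{1,1}_\loc$ by elliptic regularity. In the first case $\Div E$ is bounded, and so is $E$ by \eqref{eq:split}. In the second case, \eqref{eq:split} and Young's inequality give $E\in L^\infty+L^1\cap L^3$. Since $\int_{|v|\le r}r(1+|v|)^{-1}dv\le C(r+r^3)$ for $d\le3$, in both cases $|(2v,E)|/(1+|x|+|v|)$ is bounded in $L^1+L^\infty$ on the phase space (compare \cite{Wa}).

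For divergence-free $L^1_tW^{1,1}_\loc$ fields with this growth, the DiPerna--Lions theorem \cite{DL} provides a measure-preserving flow of integral curves, and every bounded weak solution is constant along it. Denote the flows of $f$ and $\tilde f$ by $Z=(X,\Xi)$ and $\tilde Z=(\tilde X,\tilde\Xi)$. By Newton's equations,
\begin{equation}\label{eq:newton}
|Z-\tilde Z|(t)\le C\int_0^t\big(|E(s,X)|+|\tilde E(s,\tilde X)|\big)\,ds.
\end{equation}

\emph{Step 2: a modulus of continuity.} In both cases $\Div\tilde E$ is bounded. We claim that, with $r=|x-y|$,
\begin{equation}\label{eq:modulus}
|\tilde E(x)-\tilde E(y)|\le Cr\log\big(2+\cM\tilde E(x)/r\big).
\end{equation}
Use \eqref{eq:split} with $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$ and $\kappa_\ell=\ell^{2-d}\kappa(\cdot/\ell)$, where $\ell=r+\cM\tilde E(x)$. On $B(x,\ell)$ we have $|\nabla\eta_\ell*\tilde E|\le C\cM\tilde E(x)/\ell\le C$. Moreover $\|\nabla\kappa_\ell(\cdot+x-y)-\nabla\kappa_\ell\|_{L^1}\le Cr\log(2+\ell/r)$. The claim follows.

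\emph{Step 3: the capped distance.} In the first case choose $\ell_0>\sup|Z-\tilde Z|$, which is finite by \eqref{eq:newton}, and let $\cY=L^2\cap L^{d+2}$. In the second case let $\ell_0=1$ and $\cY=L^2$. Define
$$\delta(t,z)=\min\Big(\ell_0,\sup_{s\le t}|Z-\tilde Z|(s,z)\Big),\qquad D(t)=\int f_0\,\delta^2\,dz.$$
Split $f_0\,dz=\pi_t+\pi_t'$, where $\pi_t$ is the restriction to $\{\delta(t)<\ell_0\}$. At time $t$ we have
\begin{equation}\label{eq:good}
\int\big(|u(X)|^2+|u(\tilde X)|^2\big)\,d\pi_t\le C\|u\|_\cY^2.
\end{equation}
In the first case this follows from \eqref{eq:rho}. In the second, $f_0=\tilde f(t,\tilde Z)\le\tilde\Phi((|\Xi|-1)_+)$ on $\{\delta(t)<1\}$. As the flows preserve measure, the images of $\pi_t$ by $X$ and by $\tilde X$ then have bounded densities.

The fields $E$ and $\tilde E$ are bounded in $\cY$. Stopping \eqref{eq:newton} when $\delta$ reaches $\ell_0$ and using \eqref{eq:good}, we find that $D$ is bounded on $[0,T]$.

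\emph{Step 4: the difference of the fields.} Let $\varphi=\nu*\psi$ with $\psi\in\sS$. We claim that
\begin{equation}\label{eq:dual}
\Big|\int\varphi\,(\rho_f-\rho_{\tilde f})\Big|=\Big|\int f_0\big(\varphi(X)-\varphi(\tilde X)\big)dz\Big|\le CD^{1/2}\|\nabla\varphi\|_\cY.
\end{equation}
For the part $\pi_t$ this follows from \eqref{eq:max} and \eqref{eq:good}.

The part $\pi_t'$ occurs only in the second case, and its mass is at most $D$. By \eqref{eq:rho} and $d\le3$, its images $n(s)$ and $\tilde n(s)$ by $X(s)$ and $\tilde X(s)$ are bounded in $L^1\cap L^{5/3}$. Interpolation bounds their norms in $L^{6/5}$ by $CD^{7/12}\le CD^{1/2}$. Write $\varphi=\eta*\varphi-\nabla\kappa*\nabla\varphi$. The second term has norm at most $C\|\nabla\varphi\|_{L^2}$ in $L^6$, so it satisfies \eqref{eq:dual}. For the first term, integrating along a segment gives
$$|\eta*\varphi(X)-\eta*\varphi(\tilde X)|\le C|X-\tilde X|^{1/2}\|\nabla\varphi\|_{L^2}.$$
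Since the fields are bounded in $L^\infty+L^3$, \eqref{eq:newton} gives
$$\int|X-\tilde X|\,d\pi_t'\le C\int_0^t\!\!\int\big(n|E|+\tilde n|\tilde E|\big)\le C.$$
The Cauchy--Schwarz inequality then yields \eqref{eq:dual}.

Let now $\Upsilon$ be a vector field with $\hat\Upsilon\in C_c^\infty(\R^d\setminus\{0\})$, and let $\psi=\Delta^{-1}\Div\Upsilon$. Then $\int(E-\tilde E)\cdot\Upsilon=-\int\varphi(\rho_f-\rho_{\tilde f})$ and $\nabla\varphi=\nu*\mathbb P\Upsilon$. By the Calder\'on--Zygmund and Young inequalities, $\|\nabla\varphi\|_\cY\le C\|\Upsilon\|_{L^q}$ for $q=2$, and in the first case also for $q=\frac{d+2}{d+1}$. Thus
\begin{equation}\label{eq:dE}
\|E-\tilde E\|_\cY\le CD^{1/2}.
\end{equation}

\emph{Step 5: conclusion.} As long as $\delta<\ell_0$, \eqref{eq:modulus} gives
$$\Big|\frac d{dt}|Z-\tilde Z|^2\Big|\le C\delta^2\log\big(3+|\cM\tilde E(X)|^2/\delta^2\big)+2\delta\,|E-\tilde E|(X).$$
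Integrate against $\pi_t$. The last term is at most $CD$, by \eqref{eq:good} and \eqref{eq:dE}. For the first, apply Jensen's inequality with the finite measure $\delta^2\pi_t$ and use $\int|\cM\tilde E(X)|^2d\pi_t\le C$. We obtain
$$D(t)\le C\int_0^tD\log(3+C/D)\,ds,$$
and Osgood's lemma gives $D\equiv0$.
\end{proof}

\section{High-velocity estimates}\label{sec:high}

Under (U2) we must produce one solution with controlled velocity tails. We adapt the argument of Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sc91}, see also \cite{Pal}. Since the kinetic energy is infinite, we add a fourth condition to the definition of the good set. It removes the particles that belong to the background.

\begin{proposition}\label{prop:pfaff}
Let $f$ be a solution of \eqref{eq:V} with a regular field, satisfying \eqref{eq:bounds} and {\rm(U2)}. Then
$$Q:=1+\sup_z\int_0^T|E(s,X(s,z))|\,ds$$
is bounded in terms of $T,G,M,\Phi$ and $\|\nu\|$ only.
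\end{proposition}

\begin{proof}
The number $Q$ is finite, and $f\le\Phi((|v|-Q)_+)$. So $\rho_f\le CQ^d$, and the particles with $|v|>2Q$ have a bounded density. By \eqref{eq:split}, $|E|\le C+|\nu|*|\nabla\kappa|*\rho_f$.

If $0\le n\le\rho_f$ and $n\le CR^d$ with $R\ge1$, then
\begin{equation}\label{eq:interp}
|\nabla\kappa|*n\le CR^{4/3}\quad(d=3),\qquad|\nabla\kappa|*n\le CR^{1/2}\quad(d\le2).
\end{equation}
To see this, split the convolution at a radius $r\le1$ and use \eqref{eq:rho} outside. This gives the bound $C(R^3r+r^{-4/5})$ if $d=3$, and $C(R^2r+1+|\log r|^{1/2})$ if $d=2$. The case $d=1$ is immediate. For $d\le2$ we conclude that $Q\le1+CQ^{1/2}$.

Let $d=3$ and $R=Q^{1/2}$. Since $\|E\|_{L^\infty}\le CQ^{4/3}$, we can cut $[0,T]$ into at most $CQ^{5/6}$ intervals $I$ on each of which all velocities vary by at most $R/4$. Fix a characteristic. Let $\bar\Xi$ be its velocity, and let $\bar X$ be its position translated by any fixed vector, to account for the convolution with $|\nu|$. It suffices to show that
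\begin{equation}\label{eq:pf}
\int_0^T\!\!\iint_{|x-\bar X(s)|\le1}\frac{f(s,x,v)}{|x-\bar X(s)|^2}\,dx\,dv\,ds\le CQ^{2/3}.
\end{equation}
We divide the domain of integration into three sets.

The first set is where $|v|\le R$, or $|v-\bar\Xi(s)|\le R$, or $|v|>2Q$, or $f\le2G(v/2)$. It carries a density at most $CR^3$, so it contributes $CR^{4/3}=CQ^{2/3}$ by \eqref{eq:interp}.

The second set is the part of the complement where $|x-\bar X(s)|\le Q^{-1/3}|v|^{-2}$. It contributes at most $C\int_{|v|\le2Q}Q^{-1/3}|v|^{-2}dv=CQ^{2/3}$.

The third set is the rest. On an interval $I$, label the characteristics by their value $(x_1,v_1)$ at the left endpoint $s_1$. Consider one which meets the third set at a time $s_0\in I$. Since $|\Xi(s_0)|>R$, all the $|\Xi(s)|$ with $s\in I$ are within a factor $2$ of each other. This has two consequences. First, the constant value of $f$ along the curve exceeds $2G(v_1)$, so $f\le2(f-G)_+$ at $(s_1,x_1,v_1)$. Second, $|X-\bar X|\ge r:=\frac14Q^{-1/3}|v_1|^{-2}$ whenever the curve is in the third set. Moreover $|\Xi-\bar\Xi|(s_0)>R$, so one component of $X-\bar X$ is monotone on $I$ with speed at least $R$. The time integral of $|X-\bar X|^{-2}$ over the third set is therefore at most
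$$\frac4{rR}=16\,Q^{-1/6}|v_1|^2.$$
Integrating against $2(f(s_1)-G)_+$, we find that $I$ contributes at most $32MQ^{-1/6}$. Summing over the intervals proves \eqref{eq:pf}. Hence $Q\le C+CQ^{2/3}$.
\end{proof}

\section{Proofs of the main results and accessible initial data}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:vlasov}, and end of the proof of Theorem \ref{thm:general}]
Under (U1), uniqueness is Proposition~\ref{prop:unique}. Under (U2), Proposition~\ref{prop:pfaff} applies uniformly to the solutions for $\nu_\eps$ built in Sections~\ref{sec:energy} and~\ref{sec:general}. Their limit satisfies $f\le\Phi((|v|-Q)_+)$, and by Proposition~\ref{prop:unique} every solution coincides with it. The convergence statements in Theorem~\ref{thm:general} now follow from Proposition~\ref{prop:compact}.

In the energy space, Theorem~\ref{thm:exist} gives $\cF_0(f(t_1))\le\cF_0(f_0)$. Apply the same theorem to the datum $f(t_1)$. By uniqueness the resulting solution is $f(t_1+\cdot)$, and \eqref{eq:energy} at time $-t_1$ gives the opposite inequality.
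\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Lemma~\ref{lem:dom} and \eqref{eq:ED} give \eqref{eq:bounds} uniformly in $\hbar$. So (1) follows from Proposition~\ref{prop:compact} and Lemma~\ref{lem:BL}. Since $\cD$ is lower semi-continuous by \eqref{eq:D}, we have $\cF_0(f_0)<\infty$. Then (2) follows from Theorem~\ref{thm:vlasov}.

Under the assumption of (3), conservation of the classical energy gives
$$\limsup_{\hbar\to0}\cF_\hbar(\gamma^\hbar(t))\le\cF_0(f_0)=\cF_0(f(t)).$$
Both terms of $\cF_\hbar$ are lower semi-continuous, so both converge. By the parallelogram identity $\cD(\rho_{\gamma^\hbar(t)}-\rho_{f(t)})\to0$, and the fields converge by \eqref{eq:ED}.

Assume finally that $\mu(\lambda)+2c\lambda$ is non-increasing. Then $g$ is continuous. Let $h_\lambda=|v|^2-\mu(\lambda)$ and $k_\lambda=2c(\lambda-g(v))$. We have $h_\lambda\ge k_\lambda\ge0$ for $\lambda>g(v)$, and $h_\lambda\le k_\lambda\le0$ for $\lambda<g(v)$. Hence $\cH_\hbar=\cN_\hbar^k+\cN_\hbar^{h-k}$. Lemma~\ref{lem:BL} applies to both terms, so again both converge. By Lemma~\ref{lem:klein},
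$$\limsup_{\hbar\to0}\|W_{\gamma^\hbar(t)}-g\|_{L^2}\le\|f(t)-g\|_{L^2},$$
and weak convergence becomes strong convergence.
\end{proof}

We close by constructing data for Theorem~\ref{thm:limit}(3).

\begin{proposition}\label{prop:data}
Let $w$ be defocusing, and assume that $d=3$ or that $\hat\nu(\xi)|\xi|^{-2}$ is integrable. Let $f_0$ be a state with $\cH_0(f_0)<\infty$ and $f_0-g\in L^1(\R^{2d})$. Then there are states $\gamma_0^\hbar\wto f_0$ with $\cF_\hbar(\gamma_0^\hbar)\to\cF_0(f_0)<\infty$.
\end{proposition}

\begin{proof}
With $h_\lambda=|v|^2-\mu(\lambda)$, set
\begin{align*}
q_\lambda&=\big(\1(f_0>\lambda)-\1(h_\lambda<0)\big)\,\1\big(|v|\le1/\eps,\ |h_\lambda|\ge\eps\big),\\
\gamma_\lambda&=\1(h_\lambda(p)<0)+(2\pi\hbar)^{-d}\iint q_\lambda\,|\chi_{x,v}\rangle\langle\chi_{x,v}|\,dx\,dv.
\end{align*}
For small $\hbar$, the coherent states with $q_\lambda=1$ have their momenta outside the Fermi ball, and those with $q_\lambda=-1$ have them inside. So $\gamma_\lambda$ is a state, and $K_{\mu(\lambda)}(\gamma_\lambda)\le\iint(|h_\lambda|+\hbar)|q_\lambda|$. By Lemma~\ref{lem:bath}, $\gamma=\int_0^1\gamma_\lambda\,d\lambda$ satisfies
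$$\cH_\hbar(\gamma)\le\cH_0(f_0)+\hbar\|f_0-g\|_{L^1}.$$

As $\hbar\to0$ we have $\gamma\wto g+\int q_\lambda\,d\lambda$, and this tends to $f_0$ in $L^1$ as $\eps\to0$. Next, $\rho_\gamma-\rho_0$ is the convolution of $\sigma_\eps=\iint q_\lambda\,d\lambda\,dv$ with a probability density, so its potential energy is at most $\cD(\sigma_\eps)$. The $\sigma_\eps$ are dominated by $\int|f_0-g|\,dv$, which belongs to $L^1\cap L^{1+2/d}$ by \eqref{eq:rho}. Hence $\sigma_\eps\to\rho_{f_0}-\rho_0$ in this space, on which $\cD$ is continuous under our assumption. Letting $\eps\to0$ slowly with $\hbar$ gives $\limsup\cF_\hbar(\gamma_0^\hbar)\le\cF_0(f_0)$. The opposite inequality follows from lower semi-continuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHP} {\sc T.~Chen, Y.~Hong, and N.~Pavlovi\'c}, {\em Global well-posedness of the NLS system for infinitely many fermions}, Arch. Ration. Mech. Anal., 224 (2017), pp.~91--123.

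\bibitem{CLS} {\sc J.~J. Chong, L.~Lafleche, and C.~Saffirio}, {\em On the $L^2$ rate of convergence in the limit from the Hartree to the Vlasov--Poisson equation}, J. \'Ec. polytech. Math., 10 (2023), pp.~703--726.

\bibitem{CDL} {\sc G.~Crippa and C.~De~Lellis}, {\em Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math., 616 (2008), pp.~15--46.

\bibitem{DL} {\sc R.~J. DiPerna and P.-L. Lions}, {\em Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math., 98 (1989), pp.~511--547.

\bibitem{Do} {\sc R.~G. Douglas}, {\em On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc., 17 (1966), pp.~413--415.

\bibitem{FLLS} {\sc R.~L. Frank, M.~Lewin, E.~H. Lieb, and R.~Seiringer}, {\em A positive density analogue of the Lieb--Thirring inequality}, Duke Math. J., 162 (2013), pp.~435--495.

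\bibitem{Fr} {\sc P.~E. Frenkel}, {\em Integral formula for quantum relative entropy implies data processing inequality}, Quantum, 7 (2023), 1102.

\bibitem{HH} {\sc S.~Hadama and Y.~Hong}, {\em Global well-posedness of the nonlinear Hartree equation for infinitely many particles with singular interaction}, arXiv:2404.06730.

\bibitem{LaSa} {\sc L.~Lafleche and C.~Saffirio}, {\em Strong semiclassical limits from Hartree and Hartree--Fock to Vlasov--Poisson equations}, Anal. PDE, 16 (2023), pp.~891--926.

\bibitem{LS15} {\sc M.~Lewin and J.~Sabin}, {\em The Hartree equation for infinitely many particles I. Well-posedness theory}, Comm. Math. Phys., 334 (2015), pp.~117--170.

\bibitem{LS20} {\sc M.~Lewin and J.~Sabin}, {\em The Hartree and Vlasov equations at positive density}, Comm. Partial Differential Equations, 45 (2020), pp.~1702--1754. Numbering as in arXiv:1910.09392.

\bibitem{LP} {\sc P.-L. Lions and T.~Paul}, {\em Sur les mesures de Wigner}, Rev. Mat. Iberoamericana, 9 (1993), pp.~553--618.

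\bibitem{Lo} {\sc G.~Loeper}, {\em Uniqueness of the solution to the Vlasov--Poisson system with bounded density}, J. Math. Pures Appl., 86 (2006), pp.~68--79.

\bibitem{MM} {\sc P.~A. Markowich and N.~J. Mauser}, {\em The classical limit of a self-consistent quantum-Vlasov equation in 3D}, Math. Models Methods Appl. Sci., 3 (1993), pp.~109--124.

\bibitem{Pal} {\sc C.~Pallard}, {\em Moment propagation for weak solutions to the Vlasov--Poisson system}, Comm. Partial Differential Equations, 37 (2012), pp.~1273--1285.

\bibitem{Pa} {\sc S.~Pankavich}, {\em Global existence for the Vlasov--Poisson system with steady spatial asymptotics}, Comm. Partial Differential Equations, 31 (2006), pp.~349--370.

\bibitem{Pf} {\sc K.~Pfaffelmoser}, {\em Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data}, J. Differential Equations, 95 (1992), pp.~281--303.

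\bibitem{Sc91} {\sc J.~Schaeffer}, {\em Global existence of smooth solutions to the Vlasov--Poisson system in three dimensions}, Comm. Partial Differential Equations, 16 (1991), pp.~1313--1335.

\bibitem{Sc12} {\sc J.~Schaeffer}, {\em Global existence for the Vlasov--Poisson system with steady spatial asymptotic behavior}, Kinet. Relat. Models, 5 (2012), pp.~129--153.

\bibitem{Si} {\sc B.~Simon}, {\em Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Sm} {\sc M.~Smith}, {\em The semiclassical limit from Hartree to Vlasov at positive density: strong uniform-in-time convergence and scattering}, arXiv:2607.22490.

\bibitem{Wa} {\sc Z.~Wang}, {\em A critical density estimate for the Vlasov--Poisson system: energy conservation and moment propagation}, arXiv:2607.26840.

\bibitem{NU} {\em Sharp nonuniqueness for the three-dimensional Vlasov--Poisson system}, arXiv:2612.09784.

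\end{thebibliography}
\end{document}
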